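# Expected Capacity of Slow-Fading MIMO Channels via Size-Asymptotic Analysis

Claude

*Autonomous unpublished manuscript*

*Abstract*—In the broadcast approach to slow fading, the receiver decodes as much of the message as its channel permits. The largest average rate obtainable in this way, the expected capacity, has remained unknown for multi-antenna channels, whose states are not degraded. This paper determines it for large i.i.d. Rayleigh fading channels at finite SNR, to within a total (not per-antenna) error that tends to zero. It equals $\overline C-\sigma_C\sqrt{2\ln k}+o(1)$, where $\overline C$ and $\sigma_C$ are the mean and standard deviation of the instantaneous capacity, and $k$ is the smaller number of antennas. The ergodic upper bound is therefore loose by an unbounded amount, and at bounded SNR no code improves on a single Gaussian codebook by more than $o(1)$ nats. For arrays whose aspect ratio stays away from one, the formula holds at arbitrarily high SNR $\gamma$, and the gain of layering vanishes if and only if $\ln\ln(1+\gamma)=o(\sqrt{\ln k})$. The main tool is a converse that holds for all codes, array sizes and SNR values.

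## I. Introduction

A transmitter that does not know the state of a slowly fading channel can fix one rate and accept occasional outages. It can also treat the possible states as the users of a broadcast channel, so that better states decode more data [2], [3]. The performance limit of the second strategy is the expected capacity $C_{exp}$ [4]–[6]. For a multi-antenna (MIMO) channel,

$$C_{sl}\le C_{exp}\le \overline C, \tag{1}$$

where $C_{sl}$ is the best throughput of a single-layer isotropic Gaussian code and $\overline C$ is the mean (ergodic) capacity.

With one transmit antenna the states are degraded, and $C_{exp}$ is attained by a continuum of Gaussian layers [3], [4]. In the scalar channel, the advantage of layering grows without bound with the SNR. Shamai and Steiner [4] posed the MIMO problem and gave several layered schemes. Further schemes were studied in [7]. In [8], Gaussian layering was optimized for one receive antenna, and the single-layer MIMO throughput was evaluated in several asymptotic regimes. The MIMO problem itself has remained open; see the survey [9].

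The obstacle is the converse. Channel matrices are only partially ordered, and the capacity theorem for the MIMO broadcast channel [10] does not cover a continuum of receivers with overlapping message sets. The only general upper bound known to us is the ergodic one in (1). Channel hardening [11] gives $C_{sl}/\overline C\to1$ for large arrays, but the difference $\overline C-C_{sl}$ diverges (Proposition 1). It was not known how much of this difference a better code can recover.

We approach the question with the idea that Loyka and Levin [1] applied to the diversity-multiplexing tradeoff: keep the SNR finite, let the arrays grow, and express the performance through the mean and variance of the nearly Gaussian capacity distribution. In [1], the outage probability is the quantity of interest from the outset. Here we must first prove that it controls codes that are designed to avoid outages. This leads to

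$$C_{exp}=\overline C-\sigma_C\sqrt{2\ln k}+O\!\left(1/\sqrt{\ln k}\right) \tag{2}$$

at any fixed SNR and aspect ratio. The contributions are as follows:

• The expected capacity is bounded above by the outage capacity plus an explicit remainder, for all array sizes and SNR values (Theorem 2). Neither superposition coding, nor nested message sets, nor Gaussian inputs are assumed.

• The expected capacity of large systems is found to within $o(1)$ nats, uniformly in the SNR when the limiting aspect ratio is not one (Theorem 3).

• At bounded SNR, the gain of any code over a single layer vanishes as either array grows (Corollary 1). The SNR scale at which a gain appears is identified (Corollary 2).

• The converse is extended to correlated and Rician fading (Proposition 3).

The exact value of $C_{exp}$ at a fixed array size is not determined here.

Section II gives the model and a tail estimate for the capacity distribution. Section III develops the converse and the size-asymptotic results, and Section IV concludes. All proofs are in the Appendix.

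## II. System Model and Outage Capacity Distribution

The channel has $m$ transmit and $n$ receive antennas,

$$\mathbf y_t=\mathbf H\mathbf x_t+\boldsymbol\xi_t,\qquad t=1,\dots,T. \tag{3}$$

The noise vectors are i.i.d. $\mathcal{CN}(\mathbf 0,\mathbf I)$. The $n\times m$ matrix $\mathbf H$ has i.i.d. $\mathcal{CN}(0,1)$ entries, stays fixed over the block, and is known to the receiver only. The input satisfies

$$\operatorname{tr}\mathbf K\le\gamma,\qquad \mathbf K=\frac1T\sum_tE\,\mathbf x_t\mathbf x_t^+,$$

where $^+$ is the conjugate transpose. Rates are in nats per channel use. Put

$$k=\min(m,n),\quad N=\max(m,n),\quad d=N-k+1,\quad \rho=\gamma/m .$$

*Definition 1:* A code of length $T$ maps a finite string $W$ of independent uniform bits to $(\mathbf x_1,\dots,\mathbf x_T)$. A measurable map assigns to each $\mathbf H$ a set $S(\mathbf H)$ of bit positions, which may be empty. The code has error level $p$ if, for every $\mathbf H$, the receiver recovers $W_{S(\mathbf H)}$ with error probability at most $p$. The rate in state $\mathbf H$ is $r(\mathbf H)=|S(\mathbf H)|\ln 2/T$. The expected capacity $C_{exp}$ is the supremum of $\limsup E\,r(\mathbf H)$ over code sequences with $T\to\infty$ and $p\to0$.

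The sets $S(\mathbf H)$ are arbitrary, as in [5]. Our lower bounds use nested sets, so the results also hold if nesting is required, as in [6]. For bounded message rates, one may equivalently average the error probability over $\mathbf H$: the receiver can set $S(\mathbf H)=\emptyset$ whenever the conditional error exceeds the square root of its average.

Let $\lambda_1,\dots,\lambda_k$ be the nonzero eigenvalues of $\mathbf H^+\mathbf H$, and let $\lambda_{\min}$ be the smallest of them. The instantaneous capacity under an isotropic input is

$$C=\ln\det(\mathbf I+\rho\mathbf H\mathbf H^+)=\sum_i\ln(1+\rho\lambda_i). \tag{4}$$

Its exact mean and variance are denoted by $\overline C$ and $\sigma_C^2$. The outage capacity $C_\varepsilon$ is defined by $\Pr[C\le C_\varepsilon]=\varepsilon$, and

$$C_{sl}=\sup_{0<\varepsilon<1}(1-\varepsilon)C_\varepsilon .$$

The Markov and Jensen inequalities give

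$$C_\varepsilon\le2\overline C\quad(\varepsilon\le1/2),\qquad \overline C\le n\ln(1+\gamma). \tag{5}$$

We use the standard achievability result for Gaussian superposition with successive decoding [4], [7]. For power levels $0=\rho_{-1}<\rho_0<\dots<\rho_L=\rho$ and any rates $R_j\ge0$,

$$C_{exp}\ge\sum_{j=0}^LR_j\Pr[I_l>R_l\text{ for all }l\ge j],\qquad I_j=\sum_i\ln\frac{1+\rho_j\lambda_i}{1+\rho_{j-1}\lambda_i}. \tag{6}$$

The case $L=0$ gives $C_{exp}\ge C_{sl}$.

The size-asymptotic regime is the following.

*Condition A:* $k\to\infty$, $m/n\to\beta\in(0,\infty)$, and $\gamma\ge\gamma_0>0$, where $\gamma$ may depend on $k$. In addition, either (a) $\gamma$ is bounded, or (b) $\beta\ne1$.

Implied constants depend only on $\beta$, $\gamma_0$ and, in case (a), the bound on $\gamma$.

The outage probabilities that matter below are of order about $1/k$, so the usual central limit theorem for $C$ is not sufficient. The next theorem extends it into the tail. Here $Q$ is the standard Gaussian tail function.

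*Theorem 1:* Under Condition A, $\sigma_C=\Theta(1)$ and $\overline C=\Theta(k\ln(1+\gamma))$. Uniformly in $k^{-3}\le\varepsilon\le1/2$,

$$C_\varepsilon=\overline C-\sigma_CQ^{-1}(\varepsilon)+O(k^{-1/4}). \tag{7}$$

If $\gamma$ and $m/n=\beta$ are fixed, then

$$\sigma_C^2\to\sigma_\infty^2=-\ln\left(1-\beta\left[\frac{\mathcal F(\gamma/\beta,\beta)}{4\gamma}\right]^2\right), \tag{8}$$

where $\mathcal F(x,z)=\big(\sqrt{x(1+\sqrt z)^2+1}-\sqrt{x(1-\sqrt z)^2+1}\big)^2$.

*Proof:* see Appendix. ∎

The variance in (8) is the known one from [12, Theorem 2.76], which is also used in [1].

## III. Expected Capacity via the Size-Asymptotic Capacity Distribution

### A. Limitations of the known bounds

A single-layer code loses about $\overline C$ nats in each outage. It must therefore back off until the outage probability is roughly $1/\overline C$.

*Proposition 1:* Let $\Lambda=\min(\overline C,k^2)$. Under Condition A,

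$$C_{sl}\le\overline C-\sigma_C\sqrt{2\ln\Lambda}+O\!\left(1/\sqrt{\ln k}\right), \tag{9}$$

and (9) holds with equality when $\overline C\le k^2$.

*Proof:* see Appendix. ∎

The gap in (1) thus diverges, although the capacity fluctuates by only $O(1)$ nats. A code whose rate could follow these fluctuations would close the gap.

Ruling out such a code requires more than an analysis of (6), because different states may decode unrelated sets of bits. The input covariance cannot be fixed in advance either. Telatar's conjecture on the outage-optimal covariance holds for one receive antenna [13], but a counterexample has been reported for $2\times2$ channels [14]. The converse below needs no assumption on either point.

### B. A converse for arbitrary codes

For a given code and a given matrix $\mathbf H$, define

$$J(\mathbf H)=\frac1TI(\mathbf x^T;\mathbf y^T),\qquad \mathbf M(\mathbf H)=\frac1T\sum_tE(\mathbf x_t-\hat{\mathbf x}_t)(\mathbf x_t-\hat{\mathbf x}_t)^+,$$

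where $\hat{\mathbf x}_t=E[\mathbf x_t|\mathbf y^T]$. Put $D(\mathbf H)=\operatorname{tr}\mathbf H\mathbf M(\mathbf H)\mathbf H^+$. The usual converse is $r\le J$, up to a Fano term. It can be strengthened by subtracting the estimation error $D$.

*Proposition 2:* For any code of length $T$ and error level $p$, any $\mathbf H$ and any $a>1$,

$$r(\mathbf H)\le J(\sqrt a\,\mathbf H)-D(\sqrt a\,\mathbf H)+\frac a{a-1}\left(\frac{\ln2}T+p\,r(\mathbf H)\right). \tag{10}$$

*Proof:* see Appendix. ∎

The sets $S(\mathbf H)$ do not appear in the first two terms on the right, so the ordering of the states no longer matters. The gradient of $J$ is proportional to $\mathbf H\mathbf M$. Hence a code with small average $D$ has an almost constant $J$. Since $J$ cannot exceed the capacity in the poor states, that constant cannot be much larger than the outage capacity. The next theorem makes this precise.

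*Theorem 2:* For all $m,n\ge1$, $\gamma>0$ and $0<\varepsilon<1$,

$$(1-\varepsilon)C_\varepsilon\le C_{exp}\le C_\varepsilon+\frac{3\kappa}{2\varepsilon\ln(1/\varepsilon)}+\delta, \tag{11}$$

where

$$\kappa=\gamma/m,\qquad\delta=0. \tag{12}$$

If $m\ne n$, then (11) also holds with the SNR-independent values

$$\kappa=e^3N/d^2,\qquad\delta=2ke^{-d}. \tag{13}$$

*Proof:* see Appendix. ∎

The proof builds on the relations between mutual information and estimation error in [15], [16]. These relations were used to study the behavior of codes below their design SNR in [17], [18]. Isoperimetric inequalities on the noise space were used to prove sharp decoding thresholds in [19]. Here a logarithmic Sobolev inequality is applied on the space of fading states.

*Corollary 1:* For all $\gamma>0$ and all $m,n$ with $N\ge3$,

$$0\le C_{exp}-C_{sl}\le\frac{5\gamma+122}{\sqrt{\ln N}}. \tag{14}$$

*Proof:* see Appendix. ∎

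### C. Size-asymptotic expected capacity and layering gain

Combining the converse with the tail estimate gives the main result.

*Theorem 3:* Under Condition A,

$$C_{exp}=\overline C-\sigma_C\sqrt{2\ln k}+O\!\left(\frac{\ln\ln k}{\sqrt{\ln k}}\right). \tag{15}$$

If $\gamma$ is bounded, the remainder is $O(1/\sqrt{\ln k})$, and a single-layer isotropic Gaussian code attains this expansion.

*Proof:* see Appendix. ∎

For fixed $\gamma$ and $m/n=\beta$, (8) and (15) give the price of slow fading in closed form:

$$\lim_{k\to\infty}\frac{\overline C-C_{exp}}{\sqrt{2\ln k}}=\sigma_\infty . \tag{16}$$

For example, $\sigma_\infty\approx0.87$ for square arrays at $\gamma=10$ dB.

The back-off in (9) involves $\ln\overline C$, whereas that in (15) involves $\ln k$. This difference accounts for the whole gain of layering.

*Corollary 2:* Under Condition A, if $\overline C\le k^2$, then

$$C_{exp}-C_{sl}=\sigma_C\left(\sqrt{2\ln\overline C}-\sqrt{2\ln k}\right)+o(1). \tag{17}$$

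With no restriction on $\overline C$, the gain $C_{exp}-C_{sl}$ tends to zero if and only if $\ln\ln(1+\gamma)=o(\sqrt{\ln k})$.

*Proof:* see Appendix. ∎

Two consequences follow for $\beta\ne1$:

• The gain vanishes even when the SNR grows as a power of the number of antennas. It becomes nonvanishing once $\ln\gamma\ge\exp(c\sqrt{\ln k})$ for some $c>0$.

• The order of the limits matters. The gain diverges if the SNR grows fast enough relative to the arrays, and it vanishes if the arrays grow first. A similar contrast between SNR-asymptotic and size-asymptotic conclusions was found for the diversity gain in [1].

### D. The impact of correlation and line of sight

Unitary invariance is needed only to remove the input covariance from the bound. Let $C_\varepsilon(\mathbf K)$ be the $\varepsilon$-quantile of $\ln\det(\mathbf I+\mathbf H\mathbf K\mathbf H^+)$, and let $\|\cdot\|_2$ be the spectral norm.

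*Proposition 3:* Let $\operatorname{vec}\mathbf H$ be proper complex Gaussian with any mean and nonsingular covariance $\boldsymbol\Sigma$. Require the input covariance to lie in a bounded set $\mathcal K$. Then, for $0<\varepsilon<1$,

$$C_{exp}\le\sup_{\mathbf K\in\mathcal K}\left\{C_\varepsilon(\mathbf K)+\frac{3\|\boldsymbol\Sigma\|_2\|\mathbf K\|_2}{2\varepsilon\ln(1/\varepsilon)}\right\}. \tag{18}$$

*Proof:* see Appendix. ∎

Suppose that the constraint is $\mathbf K\preceq\rho\mathbf I$, that $\gamma$ and $\|\boldsymbol\Sigma\|_2$ are bounded, and that $\overline C=O(m)$. The choice $\varepsilon=1/(m\sqrt{\ln m})$ then shows that the layering gain is $O(1/\sqrt{\ln m})$. No separable correlation structure is required.

## IV. Conclusion

The expected capacity of large Rayleigh fading MIMO channels has been determined to within a vanishing number of nats. Like the finite-SNR tradeoff in [1], it is governed by the mean and variance of the instantaneous capacity. At bounded SNR, the optimum is approached by one isotropic Gaussian codebook with outage probability about $1/k$, and the remaining gap to the ergodic capacity cannot be recovered by any code.

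The remainders decay slowly and the constants have not been optimized, so the results do not exclude useful layering gains for small arrays. The exact expected capacity at a fixed size remains open, as do the coefficient of the $1/\sqrt{\ln k}$ term and the case $\beta=1$ with unbounded SNR.

## Appendix

The following published facts are used. The norm $\|\cdot\|$ is the Frobenius norm.

(F1) Let $\mathbf y=\mathbf G\mathbf x+\boldsymbol\xi$, with finite-valued $\mathbf x$ and $\boldsymbol\xi\sim\mathcal{CN}(\mathbf 0,\mathbf I)$. The differential of $I(\mathbf x;\mathbf y)$ is $2\operatorname{Re}\operatorname{tr}(\mathbf M\mathbf G^+d\mathbf G)$, where $\mathbf M$ is the error covariance of $E[\mathbf x|\mathbf y]$ [16]. If $\mathbf G=\sqrt a\,\mathbf G_0$, then $I(\mathbf x;\mathbf y)$ is concave in $a\ge0$ [15].

(F2) Let $\mathbf g$ be a standard real Gaussian vector and let $f$ be $\ell$-Lipschitz. Then [20]

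$$\operatorname{Var}f\le E|\nabla f|^2,\qquad\operatorname{Ent}f^2\le2E|\nabla f|^2,\qquad Ee^{\theta(f-Ef)}\le e^{\theta^2\ell^2/2},$$

where $\operatorname{Ent}u=Eu\ln u-Eu\ln Eu$. For $u\ge0$ and bounded $h$, one also has $E[uh]\le\operatorname{Ent}u+Eu\cdot\ln Ee^h$.

(F3) A continuous martingale that starts at zero is, on an enlarged probability space, a standard Brownian motion evaluated at its quadratic variation [21, Ch. V].

We write $\operatorname{vec}\mathbf H=(\mathbf g_1+i\mathbf g_2)/\sqrt2$, so that $\mathbf g=(\mathbf g_1,\mathbf g_2)$ is standard Gaussian.

*Lemma 1:* Let $t_0=d^2/(e^3N)$. For all $t>0$,

$$\Pr[\lambda_{\min}\le t]\le\min\{e^{-d}(t/t_0)^d,\ e^2Nt\}. \tag{19}$$

If $d\ge2$, then $E[\lambda_{\min}^{-1};\lambda_{\min}<t_0]\le2e^{-d}/t_0$.

*Proof:* The argument is the classical one; see [22]. With $\alpha=N-k$, the eigenvalues have joint density

$$Z_{k,\alpha}^{-1}\prod_i\lambda_i^\alpha e^{-\lambda_i}\prod_{i<j}(\lambda_i-\lambda_j)^2,\qquad Z_{k,\alpha}=\prod_{j=1}^kj!\,(j-1+\alpha)!.$$

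Since $(\lambda_j-x)^2\le\lambda_j^2$ for $\lambda_j\ge x$, the density of $\lambda_{\min}$ at $x$ is at most

$$kx^\alpha\frac{Z_{k-1,\alpha+2}}{Z_{k,\alpha}}=\frac{N!\,x^\alpha}{(k-1)!\,\alpha!\,(\alpha+1)!}.$$

Integrating gives

$$\Pr[\lambda_{\min}\le t]\le\binom Nd\frac{t^d}{d!}\le\left(\frac{e^2Nt}{d^2}\right)^d.$$

This is the first bound in (19). It implies the second when $e^2Nt\le1$, and otherwise the second is trivial. Integration by parts bounds the truncated expectation by $e^{-d}t_0^{-1}(1+1/(d-1))$. ∎

*Proof of Theorem 1:* We couple $C$ to a Gaussian variable. The use of gradient and Hessian bounds follows the idea of [23], and the martingale embedding is similar to that in [24].

*Step 1: a regular version of $C$.* Put $t=0$ in case (a) and $t=t_0$ in case (b). In both cases $\kappa_0=(1/\rho+t)^{-1}=O(1/k)$. Let $\varphi(\lambda)=\ln(1+\rho\lambda)$ for $\lambda\ge t$, continued by its tangent line for $\lambda<t$. Put $F=\sum_i\varphi(\lambda_i)$.

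In case (a), $F=C$. In case (b), $d=\Theta(k)$ and

$$0\le F-C\le k\max\{0,\ln(t_0/\lambda_{\min})\}.$$

By (19), $\Pr[F\ne C]\le e^{-d}$ and $E(F-C)^2\le2k^2e^{-d}$. The means of $F$ and $C$ therefore differ by an exponentially small amount, and so do their standard deviations $\sigma_F$ and $\sigma_C$.

The gradient of $F$ in $\mathbf H$, for the inner product $\operatorname{Re}\operatorname{tr}\mathbf A^+\mathbf B$, is obtained by applying

$$\psi(s)=\frac{2s}{1/\rho+\max(s^2,t)}$$

to the singular values of $\mathbf H$. This function is odd, $2\kappa_0$-Lipschitz and bounded by $2\sqrt{\kappa_0}$. A Lipschitz function has the same Lipschitz constant on Hermitian matrices in the Frobenius norm. Applying this to the Hermitian dilation of $\mathbf H$, we obtain

$$|\nabla_{\mathbf g}F|\le\ell:=\sqrt{2k\kappa_0}=O(1),\qquad\nabla_{\mathbf g}F\text{ is }\kappa_0\text{-Lipschitz}. \tag{20}$$

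*Step 2: moments.* By (F2) and (20), $\sigma_C=O(1)$. Differentiating $E\,C(\sqrt a\,\mathbf H)$ at $a=1$ gives

$$\operatorname{Cov}(C,\|\mathbf H\|^2)=E\sum_i\frac{\rho\lambda_i}{1+\rho\lambda_i}.$$

By the Marchenko–Pastur law [12], on average a positive fraction of the $\lambda_i$ exceed $cm$, for some $c\in(0,1)$. The covariance is thus $\Theta(k)$. Since $\operatorname{Var}\|\mathbf H\|^2=mn$, the Cauchy–Schwarz inequality bounds $\sigma_C$ away from zero. The same fact and (5) give $\overline C=\Theta(k\ln(1+\gamma))$.

*Step 3: coupling.* Realize $\mathbf g$ as the time-one value of a Brownian motion $\mathbf b_s$. Itô's formula gives

$$F-EF=\int_0^1\mathbf v_s(\mathbf b_s)\cdot d\mathbf b_s,\qquad\mathbf v_s(\mathbf z)=E\,\nabla F(\mathbf z+\sqrt{1-s}\,\mathbf g'),$$

where $\mathbf g'$ is standard Gaussian. The quadratic variation $V=\int_0^1|\mathbf v_s(\mathbf b_s)|^2ds$ has mean $\sigma_F^2$.

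By (20), each $|\mathbf v_s|^2$ is $2\ell\kappa_0$-Lipschitz. From (F2) and Jensen's inequality in $s$,

$$Ee^{\theta(V-EV)}\le e^{2\theta^2\ell^2\kappa_0^2}.$$

Hence $\Pr[|V-\sigma_F^2|>k^{-2/3}]\le2e^{-c'k^{2/3}}$ for some $c'>0$.

By (F3), $F-EF=\omega(V)$ for a standard Brownian motion $\omega$. The reflection principle gives

$$\Pr\Big[\sup_{|u-\sigma_F^2|\le k^{-2/3}}|\omega(u)-\omega(\sigma_F^2)|>k^{-1/4}\Big]\le4e^{-k^{1/6}/2}.$$

The variable $Z=\omega(\sigma_F^2)/\sigma_F$ is standard Gaussian. Together with Step 1, these estimates show that, for large $k$,

$$\Pr\left[|C-\overline C-\sigma_CZ|>2k^{-1/4}\right]\le e^{-k^{1/7}}. \tag{21}$$

For $k^{-3}\le\varepsilon\le1/2$, changing $\varepsilon$ by $e^{-k^{1/7}}$ changes $Q^{-1}(\varepsilon)$ by $o(k^{-1/4})$. This proves (7).

For fixed $\gamma$ and $\beta$, a deterministic shift of $C$ converges in law to $\mathcal N(0,\sigma_\infty^2)$ [12, Theorem 2.76]. With (21), this forces $\sigma_C\to\sigma_\infty$. ∎

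*Proof of Proposition 1:* The estimate $Q(x)\sim e^{-x^2/2}/(x\sqrt{2\pi})$ gives

$$Q^{-1}\!\left(\frac1{u\sqrt{\ln u}}\right)=\sqrt{2\ln u}+O\!\left(\frac1{\sqrt{\ln u}}\right),\qquad u\to\infty. \tag{22}$$

If $\overline C\le k^2$, take $\varepsilon=1/(\overline C\sqrt{\ln\overline C})$. By (5), $C_{sl}\ge C_\varepsilon-2\varepsilon\overline C$. Then (7) and (22) give the lower bound matching (9).

For the upper bound, first let $k^{-3}\le\varepsilon\le1/2$ and $x=Q^{-1}(\varepsilon)$. By (7), $C_\varepsilon\ge\Lambda/2$ for large $k$, so

$$(1-\varepsilon)C_\varepsilon\le\overline C-\left[\sigma_Cx+\Lambda Q(x)/2\right]+O(k^{-1/4}).$$

The bracket is convex on $x\ge0$. It is minimized at

$$x_1=\sqrt{2\ln\frac{\Lambda}{2\sigma_C\sqrt{2\pi}}}=\sqrt{2\ln\Lambda}+O\!\left(1/\sqrt{\ln k}\right),$$

and is therefore at least $\sigma_Cx_1$.

For $\varepsilon<k^{-3}$, the throughput is at most $C_{k^{-3}}=\overline C-(1+o(1))\sigma_C\sqrt{6\ln k}$. For $\varepsilon>1/2$, it is at most $E[C;C\ge C_\varepsilon]\le\overline C/2+\sigma_C$. Both satisfy (9) for large $k$. ∎

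*Proof of Proposition 2:* Fix $\mathbf H$, and write $r=r(\mathbf H)$ and $U=W_{S(\mathbf H)}$. Let $\mathbf y_a^T$ be the output of the channel $\sqrt a\,\mathbf H$, with $U$ held fixed as $a$ varies. Define

$$f(a)=J(\sqrt a\,\mathbf H),\qquad g(a)=\frac1TI(\mathbf x^T;\mathbf y_a^T|U).$$

By (F1), both functions are concave and vanish at zero, and $af'(a)=D(\sqrt a\,\mathbf H)$. The chain rule gives

$$f(a)=g(a)+I(U;\mathbf y_a^T)/T.$$

The last term is at most $r$. At $a=1$, Fano's inequality shows that it is at least $r-\eta$, where $\eta=\ln2/T+pr$. Thus, for $a>1$,

$$f(a)\le r+g(a)\le r+ag(1)\le r+a\left(f(1)-r+\eta\right).$$

Equivalently, $(a-1)r\le af(1)-f(a)+a\eta$. Concavity gives $f(1)\le f(a)-(a-1)f'(a)$. Substituting this and dividing by $a-1$ yields (10). ∎

*Proof of Theorem 2:* The lower bound follows from (6). For the upper bound, we first show that every finite-valued input with $\operatorname{tr}\mathbf K\le\gamma$ satisfies

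$$E[J(\mathbf H)-D(\mathbf H)]\le C_\varepsilon+\frac{3\kappa}{2\varepsilon\ln(1/\varepsilon)}+\delta. \tag{23}$$

*Step 1: averaging over rotations.* For a Haar-distributed $m\times m$ unitary matrix $\mathbf U$, put

$$\tilde J(\mathbf H)=E_{\mathbf U}J(\mathbf{HU}),\qquad\tilde{\mathbf M}(\mathbf H)=E_{\mathbf U}\,\mathbf U\mathbf M(\mathbf{HU})\mathbf U^+,\qquad\tilde D=\operatorname{tr}\mathbf H\tilde{\mathbf M}\mathbf H^+.$$

Since $\mathbf{HU}$ has the same law as $\mathbf H$, we have $E\tilde J=EJ$ and $E\tilde D=ED$.

The Gaussian maximum-entropy bound and the concavity of $\ln\det$ give $J(\mathbf H)\le\ln\det(\mathbf I+\mathbf{HKH}^+)$. Since $E_{\mathbf U}\mathbf{UKU}^+\preceq\rho\mathbf I$, concavity also gives

$$\tilde J(\mathbf H)\le C(\mathbf H)\quad\text{for every }\mathbf H. \tag{24}$$

Apply (F1) to the block channel $\mathbf I_T\otimes\mathbf{HU}$ and average over $\mathbf U$. This gives $d\tilde J=2\operatorname{Re}\operatorname{tr}(\tilde{\mathbf M}\mathbf H^+d\mathbf H)$, so

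$$|\nabla_{\mathbf g}\tilde J|^2=2\|\mathbf H\tilde{\mathbf M}\|^2. \tag{25}$$

*Step 2: the gradient is controlled by $D$.* Estimating $\mathbf x_t$ by zero shows that $\mathbf M\preceq\mathbf K$. Estimating $\mathbf{Hx}_t$ by $\mathbf y_t$ shows that $\mathbf{HMH}^+\preceq\mathbf I$. After averaging,

$$\tilde{\mathbf M}\preceq\rho\mathbf I,\qquad\mathbf H\tilde{\mathbf M}\mathbf H^+\preceq\mathbf I.$$

The matrix $\mathbf M(\mathbf H)$ depends on $\mathbf H$ only through $\mathbf H^+\mathbf H$. Replacing $\mathbf U$ by $\mathbf{VU}$, where $\mathbf V=\exp(i\theta\mathbf H^+\mathbf H)$, therefore gives $\tilde{\mathbf M}=\mathbf V\tilde{\mathbf M}\mathbf V^+$ for all real $\theta$. Hence $\tilde{\mathbf M}$ commutes with $\mathbf H^+\mathbf H$.

In a common eigenbasis, let $\mu_i$ be the eigenvalue of $\tilde{\mathbf M}$ paired with $\lambda_i$. Then

$$0\le\mu_i\le\min(\rho,1/\lambda_i),\qquad\tilde D=\sum_i\lambda_i\mu_i,\qquad\|\mathbf H\tilde{\mathbf M}\|^2=\sum_i\lambda_i\mu_i^2.$$

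The last sum is always at most $\rho\tilde D\le\rho k$, so $\tilde J$ is Lipschitz. It is also at most $\tilde D/t_0$ when $\lambda_{\min}\ge t_0$, and at most $k/\lambda_{\min}$ otherwise. By Lemma 1 and (25), either choice (12) or (13) gives

$$E|\nabla_{\mathbf g}\tilde J|^2\le2\kappa(ED+\delta). \tag{26}$$

*Step 3: comparison with the outage event.* Let $A=\{C\le C_\varepsilon\}$, $f=\tilde J-E\tilde J$ and $h=\mathbf 1_A\ln(1/\varepsilon)$. Then $Ee^h\le2$. By (F2) and (26),

$$\ln(1/\varepsilon)\,E[f^2;A]\le\operatorname{Ent}f^2+(\ln2)Ef^2\le3E|\nabla f|^2\le6\kappa(ED+\delta).$$

On $A$ we have $\tilde J\le C_\varepsilon$, by (24). The Cauchy–Schwarz inequality now gives

$$EJ-C_\varepsilon\le-E[f|A]\le\sqrt{\frac{6\kappa(ED+\delta)}{\varepsilon\ln(1/\varepsilon)}}\le ED+\delta+\frac{3\kappa}{2\varepsilon\ln(1/\varepsilon)}.$$

The last step uses $\sqrt{uv}\le u+v/4$. This proves (23).

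*Step 4: passage to codes.* Scaling the channel by $\sqrt a$ is the same as scaling the input, which then has power at most $a\gamma$. This raises $C_\varepsilon$ by at most $k\ln a$ and multiplies $\kappa$ by at most $a$. Averaging (10) over $\mathbf H$ and applying (23), we obtain

$$\left(1-\frac{ap}{a-1}\right)Er\le C_\varepsilon+k\ln a+\frac{3a\kappa}{2\varepsilon\ln(1/\varepsilon)}+\delta+\frac{a\ln2}{(a-1)T}.$$

Let $T\to\infty$ and $p\to0$, and then let $a\downarrow1$. ∎

*Proof of Corollary 1:* Take $\varepsilon=1/(N\sqrt{\ln N})$, so that $\varepsilon<1/2$ and $\ln(1/\varepsilon)\ge\ln N$. By (5) and (11),

$$C_{exp}-C_{sl}\le\frac{2\gamma+3\kappa N/2}{\sqrt{\ln N}}+\delta.$$

If $n\le2m$, use (12), for which $\kappa N\le2\gamma$. Otherwise $d>N/2$, and (13) gives $3\kappa N/2\le6e^3<121$ and $\delta\le Ne^{-N/2}\le1/\sqrt{\ln N}$. ∎

*Proof of Theorem 3:* Use (11) with $\varepsilon=1/(k\sqrt{\ln k})$, taking (12) in case (a) and (13) in case (b). Then $\kappa=O(1/k)$, and $\delta$ is zero or exponentially small. By (7) and (22),

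$$C_{exp}\le\overline C-\sigma_C\sqrt{2\ln k}+O\!\left(1/\sqrt{\ln k}\right).$$

If $\gamma$ is bounded, then $\overline C=\Theta(k)$, and Proposition 1 gives the matching lower bound. If $\rho\le k^{16}$, then $\overline C=O(k\ln k)$, and Proposition 1 gives the lower bound in (15).

It remains to treat $\rho>k^{16}$, which occurs for large $k$ only in case (b). Choose $L\ge1$ so that $\rho_0=\rho^{2^{-L}}$ lies in $(k^8,k^{16}]$, and put $\rho_j=\rho_{j-1}^2$. Let $\overline C_0$ and $\sigma_0$ be the mean and standard deviation of $I_0$, which is (4) at power $\rho_0$. By the case already treated, some rate $R_0=O(k\ln k)$ satisfies

$$R_0\Pr[I_0>R_0]\ge\overline C_0-\sigma_0\sqrt{2\ln k}-O\!\left(\frac{\ln\ln k}{\sqrt{\ln k}}\right). \tag{27}$$

For $j\ge1$, set $R_j=k\ln(\rho_j/\rho_{j-1})-k\rho_{j-1}^{-1/2}$. Since

$$I_j>k\ln(\rho_j/\rho_{j-1})-\frac{k}{\rho_{j-1}\lambda_{\min}},$$

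(19) gives $\Pr[I_j\le R_j]\le e^2N\rho_{j-1}^{-1/2}$. A failure of layer $j$ loses at most $R_0+\dots+R_j=O(k\ln\rho_{j-1})$. Therefore (6) yields

$$C_{exp}\ge R_0\Pr[I_0>R_0]+k\ln(\rho/\rho_0)-O\Big(k^2\sum_{j\ge1}\rho_{j-1}^{-1/2}\ln\rho_{j-1}\Big). \tag{28}$$

The last term is $O(k^{-2}\ln k)$, uniformly in $L$.

Finally,

$$0\le k\ln(\rho/\rho_0)-(C-I_0)\le k\ln\left(1+\frac1{\rho_0\lambda_{\min}}\right).$$

The left inequality gives $\overline C\le\overline C_0+k\ln(\rho/\rho_0)$. By (19), the second moment of the logarithm on the right is at most

$$\frac{e^2N}{\rho_0}\int_0^\infty\frac{2v\,dv}{e^v-1}=O(k^{-7}).$$

Hence $|\sigma_C-\sigma_0|=O(k^{-5/2})$. Substituting these estimates and (27) in (28) proves (15). ∎

*Proof of Corollary 2:* Subtracting the equality case of (9) from (15) gives (17). When $\overline C\le k^2$,

$$\sqrt{2\ln\overline C}-\sqrt{2\ln k}=\frac{2\ln(\overline C/k)}{\sqrt{2\ln\overline C}+\sqrt{2\ln k}}.$$

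The denominator is $\Theta(\sqrt{\ln k})$, and $\ln(\overline C/k)=\ln\ln(1+\gamma)+O(1)$ by Theorem 1. Since $\sigma_C=\Theta(1)$, the criterion follows in this range.

When $\overline C>k^2$, (9) and (15) give a gain of at least $(2-\sqrt2)\sigma_C\sqrt{\ln k}-o(1)$. In this range $\ln\ln(1+\gamma)\ge\ln k-O(1)$, so the criterion holds here as well. ∎

*Proof of Proposition 3:* Fix a code with covariance $\mathbf K\ne\mathbf 0$; the case $\mathbf K=\mathbf 0$ is trivial. Write

$$\operatorname{vec}\mathbf H=E\operatorname{vec}\mathbf H+\boldsymbol\Sigma^{1/2}(\mathbf g_1+i\mathbf g_2)/\sqrt2.$$

We follow the proof of Theorem 2 without averaging over rotations. In place of (24), use $J\le\ln\det(\mathbf I+\mathbf{HKH}^+)$. The right side has no atoms, because it is a nonconstant analytic function of $\mathbf g$. In place of (26), (F1) and $\mathbf M\preceq\mathbf K$ give

$$|\nabla_{\mathbf g}J|^2\le2\|\boldsymbol\Sigma\|_2\|\mathbf{HM}\|^2\le2\|\boldsymbol\Sigma\|_2\|\mathbf K\|_2\,D,$$

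where $D\le k$. Step 3 then applies with $\kappa=\|\boldsymbol\Sigma\|_2\|\mathbf K\|_2$, $\delta=0$ and $C_\varepsilon(\mathbf K)$ in place of $C_\varepsilon$. Taking the supremum over $\mathcal K$ before the limits in Step 4 proves (18). ∎
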